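\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\centerline{\Large \bf Sums of Divisors and the Erd\H os--Szemer\'edi}
\vskip 4pt
\centerline{\Large \bf Conjecture for Divisor-Closed Sets}
\vskip 14pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set of positive integers is divisor-closed if it contains every divisor of each of its elements. We prove the Erd\H os--Szemer\'edi sum-product conjecture, with any number $k$ of terms, for all finite divisor-closed sets $A$:
$$
\max\bigl(|kA|,|A^{(k)}|\bigr)\ge |A|^{k-o(1)}.
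$$
We also show that, for an arbitrary integer $n$, the sums of $k$ divisors of $n$ take $\tau(n)^{k-o(1)}$ distinct values. Both results follow from an entropy estimate for sums $X+gY$ in which $g$ runs over the divisors of an integer.
\end{abstract}

\section{Introduction and notation}

Write $\D_n$ for the set of positive divisors of $n$ and $\tau(n)$ for its cardinality. Because of its multiplicative structure, this set should satisfy very few additive relations. Letendre \cite{Let} proved that $d_1+d_2=d_3$ has at most $\tau(n)^{1.955}$ solutions in $\D_n$. For squarefree $n$ he proved that the number $\mathsf{E}(\D_n)$ of solutions of $d_1+d_2=d_3+d_4$ is $O(7.88^{\omega(n)})$. He also recorded the prediction $\mathsf{E}(\D_n)\sim2\tau(n)^2$, according to which the sums of two divisors are essentially all distinct.

Bounds for unit equations \cite{Ev} show that sums of $k$ divisors take $\tau(n)^{k-o(1)}$ values when $\log\tau(n)/\omega(n)\to\infty$. This condition excludes squarefree integers and factorials. Recently Wu \cite{Wu} proved that $|\D_n+\D_n|\gg\tau(n)^2$ for squarefree $n$, by means of two determinant estimates and a numerical entropy inequality. That is the closest earlier result to ours.

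These questions are instances of the conjecture of Erd\H os and Szemer\'edi \cite{ES}. Let $kA$ be the set of sums, and $A^{(k)}$ the set of products, of $k$ elements of $A$. The conjecture asserts that
\begin{equation}\label{eq:ES}
\max\bigl(|kA|,|A^{(k)}|\bigr)\gg_{k,\epsilon}|A|^{k-\epsilon}
\end{equation}
for every finite set $A$ of integers. For general $A$, the published exponents are slightly above $4/3$ when $k=2$ (see \cite{So}, \cite{Cu}) and of order $\log k/\log\log k$ when $k$ is large (see \cite{BoCh}, \cite{PZ}). Special families of sets are treated in \cite{HRSZ}, \cite{ABP}, \cite{LC} and \cite{ZZW}. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} have shown that \eqref{eq:ES} is false for real numbers, so a proof must use the arithmetic of $\mathbb{Z}$. Even for the set of $y$-smooth integers up to $x$, Banks and Covert \cite{BC} had to leave open the case $k=2$, $y\asymp\log x$.

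In this article we prove \eqref{eq:ES}, for every $k$, for all {\it divisor-closed} sets, that is, sets $A\subset\mathbb{N}$ with $\D_a\subseteq A$ for each $a\in A$. This class contains the sets $\D_n$ and arbitrary unions of them, such as initial intervals and sets of smooth numbers. There is no restriction on the number or the size of the primes involved.

The method is to recover two independent random integers $X$ and $Y$ from $X+gY$ one digit at a time, along a chain of moduli. If the next digit of one of them has small entropy, a little randomness in $g$ modulo $p$ is enough to separate the two digits. If both next digits have large entropy, we leave the current prime and pass to a new one, at which the valuation of $g$ shifts the digits of $Y$ against those of $X$. A change of prime typically uses up a definite amount of entropy, so few changes are needed.

Summing local projection estimates over scales is the idea behind the local entropy averages of Hochman and Shmerkin \cite{HS}; a $p$-adic form appears in \cite{SG}. Splitting into residue classes is standard for sums of dilates \cite{Bukh}, \cite{BS}, and splitting a product set according to valuations goes back at least to \cite{BoCh}. The new ingredient is the adaptive choice of the chain of moduli. No result on unit equations is used.

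We write $\omega(n)$ for the number of distinct prime factors of $n$, $v_p$ for the $p$-adic valuation, and
$$
\D(A):=\bigcup_{a\in A}\D_a .
$$
Logarithms are natural, and $\log_2$, $\log_3$ denote iterated logarithms. Implied constants are absolute unless a subscript is shown.

All random variables take finitely many values, and $\HH$ denotes Shannon entropy. We use the chain rule, the fact that conditioning does not increase entropy, and the fact that $\HH(Z)$ is at most the logarithm of the number of values of $Z$ (see \cite{Tao}). For independent integer-valued $X,Y$ and an integer $g\ne0$, the chain rule gives
\begin{equation}\label{eq:loss}
\HH(X+gY)=\HH(X)+\HH(Y)-\HH(X,Y\mid X+gY).
\end{equation}
The symbol $Z\bmod q$ denotes the least non-negative residue. For a prime $p$ we put
$$
h_Z(q,p):=\HH(Z\bmod pq\mid Z\bmod q).
$$

\section{Main results}

Our basic estimate holds for arbitrary distributions on $\mathbb{Z}$.

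\begin{thm}\label{thm:1}
Let $X$ and $Y$ be independent integer-valued random variables and put $H:=\HH(X)+\HH(Y)$. Let $m$ be a positive integer with $w:=\log\tau(m)\ge2$. Then
$$
\frac1{\tau(m)}\sum_{g\mid m}\HH(X,Y\mid X+gY)\ll H\Bigl(\frac{H}{w\log w}+\frac1{\sqrt{\log w}}\Bigr).
$$
\end{thm}

In particular, let $A,B\subset\mathbb{Z}$ be finite and non-empty, and suppose that $w\to\infty$ with $\log(|A||B|)=o(w\log w)$. Then almost every divisor $g$ of $m$ satisfies
$$
|A+gB|=(|A||B|)^{1-o(1)}.
$$
The threshold $w\log w$ is best possible; see Remark \ref{rem:1}.

For the second theorem, let $r_{k,n}(s)$ be the number of $(d_1,\dots,d_k)\in\D_n^k$ with $d_1+\dots+d_k=s$.

\begin{thm}\label{thm:2}
Let $k\ge2$ and let $n$ be any integer with $\tau(n)\ge16$. Then
$$
\frac1{\tau(n)^k}\sum_{d_1,\dots,d_k\mid n}\log r_{k,n}(d_1+\dots+d_k)\ll\frac{k^3\log\tau(n)}{\sqrt{\log_2\tau(n)}}.
$$
Consequently
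$$
|k\D_n|\ge\tau(n)^{k-O(k^3/\sqrt{\log_2\tau(n)})}.
$$
\end{thm}

When $k=2$ and $n$ is squarefree, Wu's theorem is more precise, since it bounds the above average by a constant. Theorem \ref{thm:2} determines the exponent for all $n$ and all $k$.

The third theorem is a dichotomy for an arbitrary set of positive integers.

\begin{thm}\label{thm:3}
There is an absolute constant $C$ such that every finite set $A\subset\mathbb{N}$ with $|A|\ge C$ has at least one of the following two properties.
\begin{enumerate}
\item[{\bf (a)}] For every $k\ge2$,
$$
|A^{(k)}|\ge|A|^{k-Ck^2(\log_3|A|)^{-1/2}}.
$$
\item[{\bf (b)}] For every $k\ge2$,
$$
|k\D(A)|\ge|A|^{k-Ck^3(\log_2|A|)^{-1/3}}.
$$
\end{enumerate}
\end{thm}

Its first consequence is the result of the title.

\begin{cor}\label{cor:1}
Let $k\ge2$ and $\epsilon>0$. Every finite divisor-closed set $A$ satisfies
$$
\max\bigl(|kA|,|A^{(k)}|\bigr)\gg_{k,\epsilon}|A|^{k-\epsilon}.
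$$
\end{cor}

The exponent $2$ predicted for $\mathsf{E}(\D_n)$ holds once a vanishing proportion of the pairs is removed.

\begin{cor}\label{cor:2}
Let $\tau(n)\ge16$ and $\epsilon:=(\log_2\tau(n))^{-1/4}$. There is a set $\mathcal{P}\subseteq\D_n^2$, omitting only $O(\epsilon\tau(n)^2)$ pairs, such that
$$
|\{(d_1,d_2,d_3,d_4)\in\mathcal{P}\times\D_n^2:\ d_1+d_2=d_3+d_4\}|\le\tau(n)^{2+\epsilon}.
$$
\end{cor}

Finally, let $\mathcal{S}(x,y)$ be the set of positive integers up to $x$ with no prime factor above $y$, and let $\Psi(x,y)$ be its cardinality. The case $k=2$, $y=\kappa\log x$ of the next statement was conjectured in \cite[Section 2]{BC}.

\begin{cor}\label{cor:3}
Suppose that $x\to\infty$ and $2\le y\le(\log x)^{1+o(1)}$. For each fixed $k\ge2$,
$$
|k\,\mathcal{S}(x,y)|=\Psi(x,y)^{k+o(1)}.
$$
\end{cor}

This is the largest range in which the conclusion holds for all $k$; see Remark \ref{rem:2}.

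\section{Preliminary lemmas}

The first two lemmas bound the information lost when two independent variables are added. In both, $(U,F)$ and $(V,G)$ are independent pairs of random variables, and
$$
a:=\HH(U\mid F),\qquad b:=\HH(V\mid G).
$$
We use the elementary inequalities
\begin{equation}\label{eq:elem}
x\log\Bigl(1+\frac yx\Bigr)\le\sqrt{xy}\quad(x>0,\ y\ge0),\qquad 1-x\le\log\frac1x\quad(x>0).
\end{equation}

\begin{lem}\label{lem:1}
Suppose that $U$ and $V$ take values in an abelian group, and let $0<\delta\le1/2$. Assume that $\PP(V\ne\phi(G))\le\delta$ for some function $\phi$. Then
$$
\HH(U,V\mid U+V,F,G)\ll\frac{a+b}{\sqrt{\log(1/\delta)}}.
$$
The assumption is satisfied whenever $b\le\delta$.
\end{lem}

\begin{proof}
First fix the values of $F$ and $G$ and work with the conditional laws. Let $a_F$ and $b_G$ be their entropies. After translations, we may assume that $0$ is a most likely value of both $U$ and $V$. Put $\alpha:=\PP(U\ne0)$ and $\beta:=\PP(V\ne0)$. Every value of $V$ has probability at most $1-\beta$, and every non-zero value has probability at most $\beta$. The same holds for $U$ with $\alpha$. Hence
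\begin{equation}\label{eq:ab}
\alpha\le a_F,\qquad\beta\le b_G,\qquad\beta\log(1/\beta)\le b_G.
\end{equation}

Let $E$ and $E'$ be the indicators of the events $V\ne0$ and $U+V\ne0$. If $E=0$, the sum determines $(U,V)$. Since $U$ is independent of $E$, it follows that
$$
\HH(U,V\mid U+V)\le\HH(E\mid E')+\beta a_F.
$$
Write $P_{ij}:=\PP(E=i,E'=j)$. We have $P_{01}\le\alpha$, $P_{11}\le\beta$ and $P_{10}\le\alpha\beta$. So \eqref{eq:elem} gives
$$
\HH(E\mid E')\le2\sqrt{P_{00}P_{10}}+2\sqrt{P_{01}P_{11}}\le4\sqrt{\alpha\beta}.
$$

Now average over $F$ and $G$. The pair $(\alpha,a_F)$ is independent of $(\beta,b_G)$, and the assumption gives $\EE\beta\le\delta$. Using \eqref{eq:ab}, we obtain
$$
\HH(U,V\mid U+V,F,G)\le\delta a+4\sqrt a\;\EE\sqrt\beta.
$$
If $\beta\le\sqrt\delta$, then $\beta\le2b_G/\log(1/\delta)$ by \eqref{eq:ab}. The event $\beta>\sqrt\delta$ has probability at most $\sqrt\delta$, and $\EE\beta\le b$. The Cauchy--Schwarz inequality, applied on each of these two events, yields
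$$
\EE\sqrt\beta\le\Bigl(\frac{2b}{\log(1/\delta)}\Bigr)^{1/2}+\delta^{1/4}\sqrt b.
$$
This proves the estimate. For the last assertion, let $\phi(G)$ be a most likely value of $V$ given $G$. Then $\PP(V\ne\phi(G))=\EE\beta\le b$.
\end{proof}

\begin{lem}\label{lem:2}
Let $p$ be a prime, let $L\ge1$, and suppose that $U$ and $V$ take values in $\FF_p$. Let $u$ be a random element of $\FF_p^*$, independent of $(U,F,V,G)$, such that $\PP(u=c)\le e^{-3L}$ for every $c$. Then
$$
\HH(U,V\mid U+uV,u,F,G)\le\frac{3ab}L+2\sqrt{\frac{ab}L}.
$$
\end{lem}

\begin{proof}
Since $F$ and $G$ are independent and the square root is concave, it suffices to treat the case where $F$ and $G$ are constant. Let $\mu$ and $\nu$ be the laws of $U$ and $V$. For $\mu(x)\nu(y)>0$ and $c\in\FF_p^*$, put
$$
R_c(x,y):=\frac1{\mu(x)\nu(y)}\sum_{\substack{(x',y')\ne(x,y)\\x'+cy'=x+cy}}\mu(x')\nu(y').
$$
The entropy to be bounded equals $\EE\log(1+R_u(U,V))$.

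Each pair in the sum has $x'\ne x$ and $y'\ne y$. Such a pair determines $c$ when $(x,y)$ is given, and it determines $y$ when $(x,c)$ is given. Therefore
\begin{equation}\label{eq:R1}
\EE R_u(x,y)\le e^{-3L}\,\frac{(1-\mu(x))(1-\nu(y))}{\mu(x)\nu(y)}
\end{equation}
and
\begin{equation}\label{eq:R2}
\sum_y\nu(y)R_c(x,y)\le\frac{1-\mu(x)}{\mu(x)}.
\end{equation}

Call a value of $U$ or $V$ {\it rare} if its probability is less than $e^{-L}$. By \eqref{eq:R1} and \eqref{eq:elem}, the pairs $(x,y)$ in which neither value is rare contribute at most
$$
e^{-L}\sum_x\mu(x)(1-\mu(x))\sum_y\nu(y)(1-\nu(y))\le e^{-L}ab\le\frac{ab}L.
$$

Let $\gamma$ be the probability that $V$ is rare, so that $\gamma\le b/L$. Suppose that $\gamma>0$, and fix $x$ and $c$. By Jensen's inequality, \eqref{eq:R2} and \eqref{eq:elem},
\begin{eqnarray*}
\sum_{y\ \mathrm{rare}}\nu(y)\log(1+R_c(x,y))&\le&\gamma\log\Bigl(1+\frac{1-\mu(x)}{\gamma\mu(x)}\Bigr)\\
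&\le&\gamma\log\frac1{\mu(x)}+\gamma\log\Bigl(1+\frac{1-\mu(x)}\gamma\Bigr)\\
&\le&\gamma\log\frac1{\mu(x)}+\Bigl(\gamma\log\frac1{\mu(x)}\Bigr)^{1/2}.
\end{eqnarray*}
Averaging over $x$ and $c$, we see that the pairs with $y$ rare contribute at most
$$
\gamma a+\sqrt{\gamma a}\le\frac{ab}L+\sqrt{\frac{ab}L}.
$$
By symmetry, the same bound holds for the pairs with $x$ rare. Adding the three contributions completes the proof.
\end{proof}

The random multiplier in Lemma \ref{lem:2} will be a divisor composed of small primes. A related use of small primes modulo larger ones occurs in \cite[Lemma 2.3]{Wu}.

\begin{lem}\label{lem:3}
Let $m_0$ have $K\ge1$ distinct prime factors, all smaller than the prime $p$. If $u$ is uniform on $\D_{m_0}$, then $\PP(u\equiv c\pmod p)\le8/K$ for every $c$.
\end{lem}

\begin{proof}
We may assume that $p\nmid c$. Consider the pairs $(d,r)$ with $d\mid m_0$, $d\equiv c\pmod p$ and $r$ a prime factor of $d$. The map $(d,r)\mapsto d/r$ is injective on these pairs. Indeed, $d/r=d'/r'$ implies $r\equiv r'\pmod p$, and hence $r=r'$. So there are at most $\tau(m_0)$ pairs, and
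$$
\PP\bigl(u\equiv c\!\!\pmod p,\ \omega(u)\ge K/4\bigr)\le4/K.
$$
On the other hand, $\omega(u)$ is a sum of $K$ independent indicators, with mean at least $K/2$ and variance at most $K/4$. Chebyshev's inequality gives $\PP(\omega(u)<K/4)\le4/K$.
\end{proof}

A {\it chain} is a sequence of integers $1=q_0,q_1,\dots,q_N$ in which every quotient $\pi_j:=q_{j+1}/q_j$ is prime. Along any chain, the chain rule gives
\begin{equation}\label{eq:budget}
\sum_{j<N}h_Z(q_j,\pi_j)=\HH(Z\bmod q_N)\le\HH(Z).
\end{equation}

\begin{lem}\label{lem:4}
Let $X$ and $Z$ be independent integer-valued random variables. Consider a chain such that $X\bmod q_N$ determines $X$, and put
$$
F_j:=X\bmod q_j,\qquad U_j:=\lfloor X/q_j\rfloor\bmod\pi_j,
$$
$$
G_j:=Z\bmod q_j,\qquad V_j:=\lfloor Z/q_j\rfloor\bmod\pi_j,
$$
where $U_j$ and $V_j$ are viewed in $\FF_{\pi_j}$. Then
$$
\HH(U_j\mid F_j)=h_X(q_j,\pi_j),\qquad\HH(V_j\mid G_j)=h_Z(q_j,\pi_j),
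$$
and for every integer $c\ne0$,
$$
\HH(X,Z\mid X+cZ)\le\sum_{j<N}\HH(U_j,V_j\mid U_j+cV_j,F_j,G_j).
$$
\end{lem}

\begin{proof}
Knowing $F_{j+1}$ is equivalent to knowing $(F_j,U_j)$, and likewise for $G_{j+1}$. This gives the two identities. Since $F_N$ and $X+cZ$ determine $(X,Z)$, the chain rule gives
$$
\HH(X,Z\mid X+cZ)=\sum_{j<N}\HH(U_j,V_j\mid X+cZ,F_j,G_j).
$$
The conditioning variables in the $j$-th term determine
$$
\frac{X+cZ-F_j-cG_j}{q_j}=\lfloor X/q_j\rfloor+c\lfloor Z/q_j\rfloor,
$$
and hence $U_j+cV_j$. The inequality follows.
\end{proof}

\begin{lem}\label{lem:5}
Let $I$ and $J$ be finite sets of integers, and let $v,\ell\ge1$ be integers with $2\ell^2\le v+1$. Call an integer $t$ {\rm favourable} if one of the following holds:
\begin{enumerate}
\item[$(i)$] $I\cap(J+t)$ is empty;
\item[$(ii)$] the least element of $I\cap(J+t)$ exceeds at least $\ell$ elements of $I$, or at least $\ell$ elements of $J+t$.
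\end{enumerate}
Then at least half of the integers $t\in\{0,\dots,v\}$ are favourable.
\end{lem}

\begin{proof}
If $t$ is not favourable, then $t=i-j$, where $i$ is among the $\ell$ smallest elements of $I$ and $j$ is among the $\ell$ smallest elements of $J$. There are at most $\ell^2$ such differences.
\end{proof}

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{thm:1}}

Put $\Delta(g):=\HH(X,Y\mid X+gY)$, so that $0\le\Delta(g)\le H$. In view of this trivial bound, we may assume that $w$ is large and that $0<H\le w\log w$. Let $g$ be uniform on $\D_m$. Its valuations at the primes dividing $m$ are independent and uniform on their ranges. We have to estimate $\EE\Delta(g)$, and we distinguish two cases.

\subsubsection*{The case of a large exponent}

Suppose that $p^v\,\|\,m$ with $v\ge w^7$, and write $g=cp^t$ with $p\nmid c$. For $j\ge0$ put
$$
a_j:=h_X(p^j,p),\qquad b_j:=h_Y(p^j,p),
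$$
and put $b_j:=0$ for $j<0$. Then $h_{p^tY}(p^j,p)=b_{j-t}$.

By \eqref{eq:budget}, each of the two sequences has at most $wH\le w^3$ terms exceeding $1/w$. Hence, for all but at most $w^6$ values of $t$,
$$
\min(a_j,b_{j-t})\le1/w\qquad(j\ge0).
$$
For such a $t$, apply Lemma \ref{lem:4} with $Z=p^tY$, $q_j=p^j$ and $N$ large. Bound the $j$-th term by applying Lemma \ref{lem:1}, with $\delta=1/w$, to $U_j$ and $cV_j$ in the appropriate order. This gives
$$
\Delta(g)\ll\sum_{j\ge0}\frac{a_j+b_{j-t}}{\sqrt{\log w}}\le\frac H{\sqrt{\log w}}.
$$
The exceptional values of $t$ have probability at most $1/w$, so the theorem holds in this case.

\subsubsection*{Construction of a chain when all exponents are small}

From now on, suppose that $v_p(m)<w^7$ for every $p$. Then $\log(v_p(m)+1)\le8\log w$, so $\omega(m)\ge w/(8\log w)$. Let $K:=\lfloor\sqrt w\rfloor$ and write $m=m_0m_1$, where $m_0$ is the part of $m$ supported on its $K$ smallest prime factors. We have
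$$
\log\tau(m_1)\ge w-8K\log w\ge w/2.
$$
Write $g=ug_1$ with $u\mid m_0$ and $g_1\mid m_1$. These two factors are independent and uniform.

Let $m_1=p_1^{v_1}\cdots p_s^{v_s}$ and $g_1=p_1^{t_1}\cdots p_s^{t_s}$, and define
$$
\ell_i:=\Bigl\lceil\frac{\log(v_i+1)}4\Bigr\rceil,\qquad\lambda:=\frac{32H}w.
$$
We have $2\ell_i^2\le v_i+1$. This is clear if $\ell_i=1$, and otherwise it follows from $v_i+1>e^{4(\ell_i-1)}$. Also $\ell_i\ll\log(v_i+1)\ll\log w$, so that
\begin{equation}\label{eq:ell}
\sum_{i\le s}\ell_i\ge\frac w8,\qquad\sum_{i\le s}\ell_i^2\ll w\log w.
\end{equation}

For a given value of $g_1$, we build a chain in which every step $q\to pq$ satisfies
\begin{equation}\label{eq:adm}
\min\bigl(h_X(q,p),h_{g_1Y}(q,p)\bigr)\le\lambda.
\end{equation}
The construction starts from $q=1$ and has at most $s$ stages. At the start of stage $i$, the current modulus $q$ is composed of $p_1,\dots,p_{i-1}$ and depends only on $t_1,\dots,t_{i-1}$. The same is then true of $q':=q/\gcd(q,g_1)$. For $j\ge0$ put
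$$
a_j:=h_X(qp_i^j,p_i),\qquad b_j:=h_Y(q'p_i^j,p_i),
$$
and put $b_j:=0$ for $j<0$. Knowing $g_1Y$ modulo $qp_i^j$ is equivalent to knowing $Y$ modulo $q'p_i^{\max(j-t_i,0)}$. Therefore
$$
h_{g_1Y}(qp_i^j,p_i)=b_{j-t_i}\qquad(j\ge0).
$$
The sets
$$
I:=\{j\ge0:\ a_j>\lambda\},\qquad J:=\{j\ge0:\ b_j>\lambda\}
$$
are finite and depend only on $t_1,\dots,t_{i-1}$. The step from $qp_i^j$ to $qp_i^{j+1}$ violates \eqref{eq:adm} exactly when $j\in I\cap(J+t_i)$. Stage $i$ consists of the following rule.
\begin{enumerate}
\item[$\bullet$] If $I\cap(J+t_i)$ is empty, multiply the modulus repeatedly by $p_i$ until the residue of $X$ determines $X$. Then stop, and say that the construction {\it succeeds}.
\item[$\bullet$] Otherwise, let $j^*$ be the least element of $I\cap(J+t_i)$. Make the $j^*$ steps from $q$ to $qp_i^{j^*}$ and pass to the next stage.
\end{enumerate}
We say that the construction {\it fails} if it goes through all $s$ stages without succeeding.

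We now show that failure is unlikely. Let $\chi_i:=1$ if the construction stopped before stage $i$, or if $t_i$ is favourable in the sense of Lemma \ref{lem:5} for $I$, $J$, $v_i$, $\ell_i$. Let $\chi_i:=0$ otherwise. Then $\chi_i$ is a function of $t_1,\dots,t_i$, and Lemma \ref{lem:5} gives
$$
\bar\chi_i:=\EE(\chi_i\mid t_1,\dots,t_{i-1})\ge1/2.
$$

Suppose that the construction fails. In each stage with $\chi_i=1$, alternative $(ii)$ of Lemma \ref{lem:5} holds. That stage therefore includes at least $\ell_i$ steps on which $h_X+h_{g_1Y}>\lambda$. By \eqref{eq:budget}, the sum of $h_X+h_{g_1Y}$ over all steps is at most $H$. Hence
$$
\sum_{i\le s}\ell_i\chi_i\le\frac H\lambda=\frac w{32}.
$$
On the other hand, $\sum_i\ell_i\bar\chi_i\ge w/16$ by \eqref{eq:ell}. Thus failure implies
$$
\Bigl|\sum_{i\le s}\ell_i(\chi_i-\bar\chi_i)\Bigr|\ge\frac w{32}.
$$
The terms of this sum are martingale differences, so its mean square is at most $\sum_i\ell_i^2\ll w\log w$. By Chebyshev's inequality,
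\begin{equation}\label{eq:fail}
\PP(\mbox{the construction fails})\ll\frac{\log w}w.
\end{equation}

\subsubsection*{Completion of the proof of Theorem \ref{thm:1}}

Fix a value of $g_1$ for which the construction succeeds, and let $q_0,\dots,q_N$ be the resulting chain. This chain does not depend on $u$, and its primes exceed all the prime factors of $m_0$. By Lemma \ref{lem:3}, the residue of $u$ modulo each $\pi_j$ satisfies the hypothesis of Lemma \ref{lem:2} with
$$
L:=\frac13\log\frac K8\asymp\log w.
$$

Apply Lemma \ref{lem:4} with $Z=g_1Y$ and $c=u$, and average over $u$. Consider the $j$-th term, and put $a=h_X(q_j,\pi_j)$ and $b=h_{g_1Y}(q_j,\pi_j)$. By \eqref{eq:adm} we have $ab\le\lambda(a+b)$. So Lemma \ref{lem:2} bounds this term by
$$
\frac{3ab}L+2\sqrt{\frac{ab}L}\le(a+b)\Bigl(\frac{3\lambda}L+\frac1{\sqrt L}\Bigr).
$$
Summing over $j$ with the help of \eqref{eq:budget}, we get
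$$
\frac1{\tau(m_0)}\sum_{u\mid m_0}\Delta(ug_1)\le H\Bigl(\frac{3\lambda}L+\frac1{\sqrt L}\Bigr)\ll H\Bigl(\frac H{w\log w}+\frac1{\sqrt{\log w}}\Bigr).
$$
By \eqref{eq:fail}, the remaining values of $g_1$ contribute $O(H(\log w)/w)$ to $\EE\Delta(g)$. This proves the theorem. \qed

\begin{rem}\label{rem:1}
Let $m$ be the product of the primes up to $z$, so that $\log m\asymp w\log w$. Let $X$ and $Y$ be uniform on $\{1,\dots,m^2\}$. Then $H=4\log m$, while $\HH(X+gY)\le\log(2m^3)$ for every $g\mid m$. Thus a positive proportion of the entropy can be lost when $H\asymp w\log w$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:2}}

We first record a $k$-fold form of Theorem \ref{thm:1}, which will also be used later. Let $B\subset\mathbb{Z}$ be finite and non-empty, and let $w=\log\tau(m)\ge2$. Let $Y_1,\dots,Y_k$ be uniform on $B$ and let $g_1,\dots,g_k$ be uniform on $\D_m$, all independent. Then
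\begin{multline}\label{eq:kfold}
\HH(g_1Y_1+\dots+g_kY_k\mid g_1,\dots,g_k)\\
\ge k\log|B|-O\Bigl(k^3\log|B|\Bigl(\frac{\log|B|}{w\log w}+\frac1{\sqrt{\log w}}\Bigr)\Bigr).
\end{multline}
To see this, let $2\le i\le k$ and fix $g_1,\dots,g_{i-1}$. Apply \eqref{eq:loss} and Theorem \ref{thm:1} to $X=g_1Y_1+\dots+g_{i-1}Y_{i-1}$ and $Y=Y_i$, for which $H\le k\log|B|$. Then average over $g_1,\dots,g_{i-1}$ and sum over $i$. Note that if a set $A$ contains $gB$ for every $g\mid m$, then $\log|kA|$ is at least the left side of \eqref{eq:kfold}.

Now put $T:=\log\tau(n)$ and $\eta:=(\log T)^{-1/2}$. We may assume that $T$ is large. We claim that there are a divisor $m$ of $n$ and a set $B$ such that
\begin{equation}\label{eq:split}
\eta T\le\log\tau(m)\le2\eta T,
\end{equation}
and such that the products $gb$, with $g\mid m$ and $b\in B$, are distinct divisors of $n$ forming a proportion at least $1-1/T$ of $\D_n$.

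Multiply together the prime factors of $n$ one at a time, in increasing order and with multiplicity. Stop at the first product $m'$ with $\log\tau(m')\ge\eta T$. Each multiplication at most doubles the number of divisors, so $\log\tau(m')\le\eta T+\log2$. Let $p$ be the last prime used. Write $m'=m''p^{v'}$ with $p\nmid m''$, and let $p^v\,\|\,n$.
\begin{enumerate}
\item[$\bullet$] If $v+1\le T(v'+1)$, take $m:=m''p^v$ and $B:=\D_{n/m}$. The products cover $\D_n$, and $\log\tau(m)\le\eta T+\log(2T)\le2\eta T$.
\item[$\bullet$] Otherwise, take $m:=m'$ and
$$
B:=\Bigl\{d\,p^{j(v'+1)}:\ d\,\Big|\,\frac n{m''p^v},\ \ 0\le j<\Bigl\lfloor\frac{v+1}{v'+1}\Bigr\rfloor\Bigr\}.
$$
The products miss a proportion at most $(v'+1)/(v+1)<1/T$ of $\D_n$.
\end{enumerate}
This proves the claim. In particular, $(1-2\eta)T-1\le\log|B|\le T$.

By \eqref{eq:kfold} and \eqref{eq:split},
$$
\HH(g_1Y_1+\dots+g_kY_k)\ge kT-O(k^3\eta T).
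$$
Let $d_1,\dots,d_k$ be independent and uniform on $\D_n$, and let $S$ be their sum. With probability at least $1-k/T$, every $d_i$ is one of the products $gb$. Conditionally on this event, $S$ has the law of $g_1Y_1+\dots+g_kY_k$, whose entropy is at most $kT$. Since conditioning on the indicator of this event does not increase entropy,
$$
\HH(S)\ge\HH(g_1Y_1+\dots+g_kY_k)-k^2\ge kT-O(k^3\eta T).
$$
Both assertions now follow, because
$$
\EE\log r_{k,n}(S)=kT-\HH(S)\qquad\mbox{and}\qquad\log|k\D_n|\ge\HH(S).
$$
\qed

\subsection{Proof of Theorem \ref{thm:3}}

Put $T:=\log|A|$, which we assume to be large, and $\delta:=(\log T)^{-1/3}$. Let $X$ be uniform on $A$. For each prime $p$, let $e_p$ be the largest integer $e\ge0$ such that $\PP(p^e\mid X)\ge\delta$. Define
$$
n:=\prod_pp^{e_p}.
$$
The size of $\tau(n)$ decides which of the two properties holds.

\subsubsection*{The case $\log\tau(n)<\delta T$}

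Let $Z$ be a product of at most $k-1$ independent copies of $X$, independent of $X$. Put $X^*:=X/\gcd(X,n)$. The variable $\gcd(X,n)$ takes at most $\tau(n)$ values, so
$$
\HH(X,Z\mid XZ)\le\delta T+\HH(X^*,Z\mid X^*Z).
$$
Let $F_p$ and $G_p$ be the lists of valuations of $Z$ and $X^*$, respectively, at the primes smaller than $p$. The chain rule gives
$$
\HH(X^*,Z\mid X^*Z)\le\sum_p\HH\bigl(v_p(Z),v_p(X^*)\,\big|\,v_p(Z)+v_p(X^*),F_p,G_p\bigr).
$$
By the definition of $e_p$, we have $\PP(v_p(X^*)\ne0)<\delta$. So Lemma \ref{lem:1}, with $\phi=0$, bounds the last sum by
$$
\ll\sum_p\frac{\HH(v_p(Z)\mid F_p)+\HH(v_p(X^*)\mid G_p)}{\sqrt{\log(1/\delta)}}=\frac{\HH(Z)+\HH(X^*)}{\sqrt{\log(1/\delta)}}\ll\frac{kT}{\sqrt{\log_3|A|}}.
$$
It follows that
$$
\HH(XZ)=\HH(Z)+T-\HH(X,Z\mid XZ)\ge\HH(Z)+T-O\Bigl(\frac{kT}{\sqrt{\log_3|A|}}\Bigr).
$$
Applying this $k-1$ times, we see that a product of $k$ independent copies of $X$ has entropy at least $kT-O(k^2T/\sqrt{\log_3|A|})$. This product takes its values in $A^{(k)}$, so (a) holds.

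\subsubsection*{The case $\log\tau(n)\ge\delta T$}

Choose $n'\mid n$ with $\delta T\le\log\tau(n')\le\delta T+\log2$. Let $M$ be the product of those prime powers $p^e\,\|\,n'$ that divide $X$. Each of these prime powers divides $X$ with probability at least $\delta$. Hence
$$
\EE\log\tau(M)\ge\delta\log\tau(n').
$$
Since $\log\tau(M)\le\log\tau(n')$, we deduce that
$$
\PP\Bigl(\log\tau(M)\ge\frac\delta2\log\tau(n')\Bigr)\ge\frac\delta2.
$$
The variable $M$ takes at most $\tau(n')$ values. Therefore there is an integer $m$ such that
$$
w:=\log\tau(m)\ge\frac{\delta^2T}2\qquad\mbox{and}\qquad\PP(m\mid X)\ge\frac\delta{2\tau(n')}\ge e^{-2\delta T}.
$$

Let $B:=\{a/m:\ a\in A,\ m\mid a\}$. Then $(1-2\delta)T\le\log|B|\le T$, and $gB\subseteq\D(A)$ for every $g\mid m$. Moreover $\log w\gg\log T$, so that
$$
\frac{\log|B|}{w\log w}+\frac1{\sqrt{\log w}}\ll\frac1{\delta^2\log T}+\frac1{\sqrt{\log T}}\ll\delta.
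$$
By \eqref{eq:kfold}, we get $\log|k\D(A)|\ge kT-O(k^3\delta T)$ for every $k\ge2$. This is (b). \qed

\section{Proof of the corollaries}

\subsection{Proof of Corollary \ref{cor:1}}

A divisor-closed set satisfies $\D(A)=A$. For fixed $k$, both exponents in Theorem \ref{thm:3} exceed $k-\epsilon$ once $|A|$ is large enough in terms of $k$ and $\epsilon$. Smaller sets are absorbed in the implied constant. \qed

\subsection{Proof of Corollary \ref{cor:2}}

Let $\mathcal{P}$ be the set of pairs with $r_{2,n}(d_1+d_2)\le\tau(n)^\epsilon$. These pairs account for at most $\tau(n)^{2+\epsilon}$ solutions. By Theorem \ref{thm:2}, the mean of $\log r_{2,n}(d_1+d_2)$ is $O(\epsilon^2\log\tau(n))$. Markov's inequality then shows that the proportion of pairs outside $\mathcal{P}$ is $O(\epsilon)$. \qed

\subsection{Proof of Corollary \ref{cor:3}}

Put $A:=\mathcal{S}(x,y)$. This set is divisor-closed, and $|A|\to\infty$. Only the lower bound needs proof.

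Suppose first that $y\le\log x$, and let $s$ be the number of primes up to $y$. Their product is at most $4^y\le x^2$. So the product of the $\lfloor s/2\rfloor$ smallest is at most $x$, and all its divisors lie in $A$. This gives $s\le5\log|A|$.

Every element of $A^{(j)}$ can be written as $a^jb$, where $a\in A$ and $b$ is $y$-smooth with all exponents less than $j$. Thus
$$
|A^{(j)}|\le j^s|A|\le|A|^{1+5\log j}.
$$
For large $x$, this contradicts property (a) of Theorem \ref{thm:3} at $j=100$. Hence property (b) holds, which gives the result in this range.

Suppose now that $y>\log x$. We use de Bruijn's estimate (see \cite[Chapter III.5]{Ten} or \cite[Lemma 1]{BC}): as $y\to\infty$ with $y\le x$,
\begin{equation}\label{eq:dB}
\log\Psi(x,y)\sim\frac{\log x}{\log y}\,\Phi\Bigl(\frac y{\log x}\Bigr),\qquad\Phi(t):=\log(1+t)+t\log\Bigl(1+\frac1t\Bigr).
\end{equation}
Fix $0<\eta<1/2$ and put $B:=\mathcal{S}(x^{1-\eta},y)$. The function $\Phi$ is increasing, and $\Phi(t)\le1+\log(1+t)$. Since $y=(\log x)^{1+o(1)}$, it follows from \eqref{eq:dB} that
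$$
(1-\eta-o(1))\log|A|\le\log|B|=o(\log x).
$$
Let $m$ be the product of the primes up to $\frac12\eta\log x$. Then $m\le x^\eta$, so $gB\subseteq A$ for every $g\mid m$. By Chebyshev's estimates, $w=\log\tau(m)$ satisfies $w\log w\gg\eta\log x$. So \eqref{eq:kfold} gives
$$
\log|kA|\ge(k-o(1))\log|B|\ge(k-k\eta-o(1))\log|A|.
$$
Since $\eta$ is arbitrary, the proof is complete. \qed

\begin{rem}\label{rem:2}
If $y=(\log x)^{1+c}$ with $c>0$ fixed, then \eqref{eq:dB} gives $\Psi(x,y)=x^{c/(1+c)+o(1)}$. Since $|k\,\mathcal{S}(x,y)|\le kx$, the conclusion of Corollary \ref{cor:3} fails for $k>1+1/c$.
\end{rem}

\section{Conclusion}

We have not proved \eqref{eq:ES} for arbitrary sets of integers. The proof of Theorem \ref{thm:3} shows that a set $A$ whose product sets are not nearly maximal contains a large subset $mB$, where $m$ has many divisors. Divisor-closure is used only to place the other dilates $gB$, $g\mid m$, inside $A$.

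Nor have we bounded the full energy $\mathsf{E}(\D_n)$. Entropy describes typical tuples, and the pairs removed in Corollary \ref{cor:2} could in principle account for most solutions of $d_1+d_2=d_3+d_4$. The prediction recorded in \cite{Let} therefore remains open.

The error terms are unlikely to be optimal. We expect that $|k\D_n|\sim\tau(n)^k/k!$ as $\tau(n)\to\infty$, for each fixed $k$.

\end{document}
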